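# Optimal strong convergence for the stochastic cubic Schrödinger and Gross–Pitaevskii equations in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Crank–Nicolson scheme and an explicit splitting scheme for the defocusing cubic Schrödinger equation with Stratonovich noise converge with strong order one in dimensions one and two. The result covers smooth infinite-dimensional noise and the randomly modulated harmonic trap. It needs no truncation of the nonlinearity or the noise and no smallness assumption. No method based on the same Brownian increments has a better order. The main ingredient is that $\int_0^T\|u\|_{L^\infty}^2dt$ has exponential moments of every order in dimension two.

## 1. Introduction

### Setting

Let $D=\mathbb R^d$ or $\mathbb T^d=(\mathbb R/\mathbb Z)^d$, with $d\le3$. Let $A=-\Delta+\nu|x|^2$, where $\nu\in\{0,1\}$ and $\nu=0$ on the torus. We study
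$$i\,du=(Au+|u|^2u)\,dt+u\circ dW,\qquad u(0)=u_0. \tag{1}$$
Here $W=\sum_jV_j(x)\beta_j(t)$, with real functions $V_j$ and independent Brownian motions $\beta_j$. We assume one of the following.

* **(I)** $\sum_j\|V_j\|_{H^{12}}^2<\infty$.
* **(II)** $D=\mathbb R^d$, $\nu=1$ and $W=|x|^2\beta$. This is the Gross–Pitaevskii model of [18].

Write $\|\cdot\|$ for the $L^2(D)$ norm, $\|\cdot\|_\infty$ for the sup norm and $|\cdot|_p$ for the $L^p(\Omega)$ norm. Let $\mathcal H^k$ have the norm $\|f\|_k=\|(1+A)^{k/2}f\|$. Thus $\mathcal H^k=H^k$ if $\nu=0$, and $\mathcal H^k=\Sigma^k=\{f\in H^k:|x|^kf\in L^2\}$ if $\nu=1$. We fix $T>0$ and a deterministic nonzero $u_0\in\mathcal H^{10}$.

In case (I) the coefficients are locally Lipschitz on $\mathcal H^{10}$. So (1) has a unique continuous adapted solution up to the explosion time $\tau^*$ of $\|u\|_{10}$. In case (II) there is a unique such solution with $\tau^*=\infty$ [18, Proposition 1]. In both cases $\|u(t)\|=\|u_0\|$. Put
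$$J(t)=\int_0^t\|u(s)\|_\infty^2\,ds.$$

Let $h=T/N$, $t_n=nh$, $\delta_n=W(t_{n+1})-W(t_n)$ and $u^{n+1/2}=\frac12(u^n+u^{n+1})$. Starting from $u^0=u_0$, we consider the Crank–Nicolson scheme
$$i(u^{n+1}-u^n)=\Big(hA+\delta_n+\tfrac h2\big(|u^n|^2+|u^{n+1}|^2\big)\Big)u^{n+1/2} \tag{CN}$$
with $u^n\in X:=L^2\cap H^2_{\rm loc}$, and the splitting scheme
$$u^{n+1}=\Pi e^{-ihA}\big(e^{-i(\delta_n+h|u^n|^2)}u^n\big),\qquad \Pi=\mathbf 1_{[0,1/h]}(A). \tag{SP}$$
On the torus or with the trap, (SP) is a fully discrete Fourier or Hermite method.

### Previous results

*Convergence in probability.* De Bouard and Debussche [10, 11] and Liu [16] proved convergence in probability, or rates after truncation or stopping, for spatially regular noise.

For (II), Poncet [18] proved convergence in probability, with every order below one, for a modification of (CN). The modification truncates the nonlinearity and the increments, replaces $|x|^2$ by a bounded operator, and allows only $O(h^{-1/4})$ Hermite modes per direction. Solvability and convergence of (CN) itself were left open there.

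*Strong convergence in dimension one.* Cui, Hong and Liu [8] obtained strong rates from exponential integrability. Cui, Hong, Liu and Zhou [9] obtained temporal order $1/2$ for $H^2$ data; see also [4]. These arguments use the embedding $H^1\subset L^\infty$, which fails for $d=2$.

*Strong convergence in dimension two.* Cui [7] proved strong convergence of explicit splitting schemes by means of tail estimates. To my knowledge, the rates known for $d=2$ are of logarithmic type, and no algebraic strong rate has been proved. The recent general theory of Klioba [15] requires a monotonicity condition that the conservative cubic term does not satisfy.

### New results

**Theorem 1 (exponential integrability).** *Let $d\le2$. Then $\tau^*=\infty$ almost surely, $\sup_{t\le T}\|u(t)\|_{10}$ has all moments, and*
$$|J(T)|_p\le Cp^{31/32}\qquad\text{for all }p\ge1.$$
*In particular, $\mathbb E\,e^{\kappa J(T)}<\infty$ for every $\kappa>0$.*

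**Theorem 2 (strong order one).** *The scheme (CN) has a solution for every $h$ and every noise path, and every solution conserves the $L^2$ norm. For each of (CN) and (SP) there are random variables $Y_h$ such that, on $\{\tau^*>T\}$, every solution of the scheme satisfies*
$$\max_{n\le N}\|u^n-u(t_n)\|\le Y_h,$$
*and:*

* *(a) if $d\le2$, then $|Y_h|_p\le C_p\,h$ for every $p<\infty$;*
* *(b) if $d=3$, then the family $Y_h/h$ is bounded in probability.*

For a real function $Z$, put $B[Z]=2\nabla Z\cdot\nabla+\Delta Z$.

**Theorem 3 (optimality).** *Let $d\le2$ and suppose that $B[V_j]u_0\ne0$ for some $j$. This always holds in case (II). For each $N$, let $\hat u^0,\dots,\hat u^N$ be any measurable functions of $(\beta_k(t_n))_{k,n}$. Then*
$$\limsup_{N\to\infty}\ h^{-1}\max_n\big|\,\|\hat u^n-u(t_n)\|\,\big|_2>0.$$

**Theorem 4 (focusing case).** *Replace $|u|^2$ by $-|u|^2$ in (1) and (SP). Assume (I), $D=\mathbb R^2$, $\nu=0$ and $\|u_0\|<\|\varphi_0\|$, where $\varphi_0$ is the ground state of $\Delta\varphi-\varphi+\varphi^3=0$. Then Theorem 1 holds with exponent $55/56$, and Theorem 2(a) holds for (SP).*

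Errors are measured in $L^2$, whereas [18] uses $\Sigma^k$. We do not obtain an algebraic strong rate for $d=3$.

### Method

The $p$-th moment norm of the energy is $O(p)$, and for $J$ we need $o(p)$. At low frequencies the gain comes from the interaction Morawetz identity of Planchon and Vega [17]; see also [6]. At high frequencies it comes from Strichartz estimates on frequency-dependent time intervals, as in [2]. The frequency threshold depends on $p$.

We need no moment bounds for the schemes beyond the $L^2$ bound. Instead we correct the exact solution by a martingale, in the spirit of Strang's corrected solutions [19], and then argue pathwise. The use of regularity of the time-discrete problem to avoid step restrictions has precedents such as [14].

## 2. Proof of Theorem 1

Let $\tau_m=T\wedge\inf\{t:\|u(t)\|_{10}\ge m\}$. We use the Burkholder–Davis–Gundy inequality (BDG) for continuous Hilbert-valued martingales. Its constant is $O(\sqrt p)$ for $p\ge2$, and it suffices to consider such $p$.

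### 2.1 Case (I)

Fix $\tau=\tau_m$. In this subsection, constants depend only on $T$, the noise and an upper bound for $\|u_0\|_1$. They do not depend on $m$ or $p$.

**Step 1: the energy.** For $H=\langle Au,u\rangle+\frac12\|u\|_{L^4}^4$, Itô's formula gives
$$dH=\sum_j\|u\nabla V_j\|^2dt-2\sum_j\Big(\int\nabla V_j\cdot\operatorname{Im}(\bar u\nabla u)\Big)d\beta_j.$$
By mass conservation, the drift is bounded and the quadratic variation is at most $CH\,dt$. So $H^*=\sup_{t\le\tau}H$ satisfies $|H^*|_p\le C+C\sqrt p\,|H^*|_p^{1/2}$. Hence
$$\mathcal E:=1+\sup_{t\le\tau}\|u\|_1^2\qquad\text{satisfies}\qquad|\mathcal E|_p\le Cp. \tag{2}$$
If $d=1$, then $\|u\|_\infty^2\le C\mathcal E^{1/2}$, so $|J(\tau)|_p\le C\sqrt p$. From now on let $d=2$.

**Step 2: an interaction estimate.** Define functions of $s=x_1$ by
$$R=\int|u|^2dx_2,\qquad Q=2\int\operatorname{Im}(\bar u\,\partial_1u)\,dx_2,\qquad S=\int\big(4|\partial_1u|^2+|u|^4\big)dx_2.$$
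Cauchy–Schwarz gives $Q^2\le RS$. With primes denoting $\partial_s$, the local mass and momentum laws are
$$dR=-Q'dt,\qquad dQ=-(S-R'')'dt-4\nu sR\,dt-2\sum_j\Big(\int|u|^2\partial_1V_j\,dx_2\Big)d\beta_j.$$
There is no Itô correction, because $|u|^2$ has finite variation in time.

On $\mathbb R$, let $g=\frac12\operatorname{sgn}$ and $\iota=0$. On $\mathbb T$, let $g(s)=\frac12-s$ for $0<s<1$ and $\iota=1$. In both cases $g'$ is the Dirac mass at $0$ minus $\iota$. Put
$$\mathcal M=\iint g(s-s')Q(s)R(s')\,ds\,ds'.$$
Integration by parts gives
$$
\begin{aligned}
d\mathcal M={}&\int\big(R'^2+RS-Q^2\big)ds\,dt-\iota\Big[\int R\int S-\Big(\int Q\Big)^2\Big]dt\\
&-4\nu\iint g(s-s')\,sR(s)R(s')\,ds\,ds'\,dt+dM,
\end{aligned}
$$
where $M$ is a martingale with $d\langle M\rangle\le C\,dt$.

The quantities $|\mathcal M|$, $\int S$ and $\nu\int|s|R$ are all at most $C\mathcal E$. Dropping $RS-Q^2\ge0$, we obtain
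$$\int_0^\tau\|R'\|_{L^2}^2dt\le C\mathcal E+|M(\tau)|.$$
The mass $\int R$ is fixed, so the Gagliardo–Nirenberg inequality gives $\|R\|_\infty\le C(1+\|R'\|_{L^2}^{2/3})$. By Hölder's inequality and (2),
$$\Big|\int_0^\tau\|R\|_\infty dt\Big|_p\le Cp^{1/3}. \tag{3}$$

**Step 3: low frequencies.** Introduce the norm
$$|||f|||=\Big|\int_0^\tau\|f(t)\|_\infty^2dt\Big|_p^{1/2}.$$
We have $|e^{-tA}f|\le e^{t\Delta}|f|$. For $K\ge1$, the kernel of $e^{\Delta/K^2}$ is a product of two one-dimensional probability densities, each bounded by $CK$. Therefore
$$|e^{-A/K^2}u|^2\le e^{\Delta/K^2}|u|^2\le CK\|R\|_\infty.$$
By (3), for every $K_0\ge1$,
$$|||e^{-A/K_0^2}u|||\le CK_0^{1/2}p^{1/6}. \tag{4}$$

**Step 4: high frequencies.** Write
$$u=e^{-A/K_0^2}u+\sum_{K=K_0,2K_0,4K_0,\dots}P_Ku,\qquad P_K=e^{-A/(4K^2)}-e^{-A/K^2}.$$
The series converges in $\mathcal H^2\subset L^\infty$. We can factor
$$P_K=e^{-A/(8K^2)}\mu(A/K^2),\qquad \mu(y)=e^{-y/8}-e^{-7y/8}.$$
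The first factor maps $L^q$ to $L^\infty$ with norm at most $CK^{2/q}$. The function $\mu$ vanishes at zero and decays exponentially. Hence
$$\|P_Kf\|_\infty\le C\min\big(K\|f\|,\ \|f\|_1\big). \tag{5}$$

For every $\eta>0$ we have the Strichartz estimate
$$\|e^{-itA}f\|_{L^4([0,1]\times D)}\le C_\eta\|f\|_\eta.$$
On $\mathbb R^2$ it is classical, with or without the trap, and holds even for $\eta=0$. On $\mathbb T^2$ it is due to Bourgain [1]. With $\eta=1/160$, the factorization gives
$$\|P_Ke^{-itA}f\|_{L^4([0,1];L^\infty)}\le CK^{-1/2+1/160}\|f\|_1. \tag{6}$$

Divide $[0,T]$ into at most $C/\ell$ deterministic intervals of length at most $\ell=K^{-15/8}$. If $t\le\tau$ lies in the interval starting at $s$, the mild form of (1) reads $u=u_{\rm lin}+u_{\rm dr}+u_{\rm st}$, where
$$
\begin{aligned}
u_{\rm lin}&=e^{-i(t-s)A}u(s),\\
u_{\rm dr}&=-\int_s^te^{-i(t-r)A}\Big(i|u|^2u+\tfrac12\sum_jV_j^2u\Big)dr,\\
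u_{\rm st}&=-i\int_s^t\mathbf 1_{r\le\tau}\,e^{-i(t-r)A}(u\,dW).
\end{aligned}
$$

For the first term, use Hölder's inequality in time and (6) on each interval:
$$\int_0^\tau\|P_Ku_{\rm lin}\|_\infty^2dt\le C\ell^{-1/2}K^{-1+1/80}\mathcal E=CK^{-1/20}\mathcal E.$$
So $|||P_Ku_{\rm lin}|||\le CK^{-1/40}p^{1/2}$.

For the second term, $\|u\|_{L^6}^3\le C\|u\|\,\|u\|_1^2$ gives $\|u_{\rm dr}\|\le C\ell\mathcal E$. By (5),
$$|||P_Ku_{\rm dr}|||\le CK\ell p=CK^{-7/8}p.$$

For the third term, BDG and (2) give $\big|\,\|u_{\rm st}(t)\|_1\big|_{2p}\le C\ell^{1/2}p$ for each $t$. By (5) and Minkowski's inequality,
$$|||P_Ku_{\rm st}|||\le CK^{-15/16}p.$$

**Step 5: summation.** Sum over $K$ and add (4):
$$|J(\tau)|_p^{1/2}\le C\big(K_0^{1/2}p^{1/6}+K_0^{-1/40}p^{1/2}+K_0^{-7/8}p\big).$$
With $K_0=p^{5/8}$, the three exponents of $p$ are $23/48$, $31/64$ and $29/64$. Thus
$$|J(\tau_m)|_p\le Cp^{31/32}. \tag{7}$$

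### 2.2 Higher norms in case (I)

We use the tame estimate
$$\||u|^2u\|_{10}\le C\|u\|_\infty^2\|u\|_{10}. \tag{8}$$
The process $e^{itA}u$ is an Itô process in $\mathcal H^{10}$. Its drift has norm at most $C(1+\|u\|_\infty^2)\|u\|_{10}$. Its diffusion coefficient has Hilbert–Schmidt norm at most $C\|u\|_{10}$. Itô's formula therefore gives, for $t\le\tau_m$,
$$\log\|u(t)\|_{10}\le C+CJ(t)+M_1(t),$$
where $M_1$ is a martingale with $\langle M_1\rangle_t\le Ct$.

By (7) and the exponential series, $\mathbb Ee^{\kappa J(\tau_m)}$ is bounded uniformly in $m$ for each $\kappa$. So all moments of $\sup_{t\le\tau_m}\|u\|_{10}$ are bounded uniformly in $m$. Letting $m\to\infty$ proves Theorem 1 in case (I), since $T$ is arbitrary.

### 2.3 Case (II)

Here Step 1 is not available. We use the time-dependent lens transform; see [3] and, for white noise, the related representation formula in [12].

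Let the complex process $z$ solve
$$dz=\dot z\,dt,\qquad d\dot z=-4z\,(dt+d\beta),\qquad z(0)=1,\quad\dot z(0)=2i.$$
The Wronskian $\operatorname{Im}(\bar z\dot z)=2$ is conserved. Hence $z=be^{2is}$ with $b>0$, and
$$s(t)=\int_0^tb^{-2}dr,\qquad d\dot b=4b^{-3}dt-4b\,(dt+d\beta).$$
Define $v$ by
$$u(t,x)=b^{-d/2}e^{i\dot b|x|^2/(4b)}\,v\big(s(t),x/b\big). \tag{9}$$
Substitute (9) into (1), using the Stratonovich chain rule. The first-order terms and the noise cancel, and we obtain
$$i\partial_sv=Av+b^{2-d}|v|^2v,\qquad v(0)=u_0,\qquad dJ=b^{2-d}\|v\|_\infty^2\,ds. \tag{10}$$

We claim that
$$J(T)\le C\big(1+s(T)\big). \tag{11}$$

If $d=2$, equation (10) is deterministic, and energy conservation bounds $\|v(s)\|_1$ for all $s$. Applying (7) with $W=0$ on each unit interval of $s$ gives (11).

If $d=1$, let $I$ be a $t$-interval whose image under $s$ has length at most one, and let $J_I$ be the increment of $J$ over $I$. The $L^1_sL^2_x$ norm of the nonlinear term there is at most $CJ_I$. Strichartz's estimate gives $\|v\|_{L^4_sL^\infty_x}\le C(1+J_I)$. Since $dt=b^2ds$, Cauchy–Schwarz gives
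$$J_I\le C|I|^{1/2}(1+J_I)^2.$$
By continuity, $J_I\le1$ whenever $|I|$ is below a deterministic constant. The interval $[0,T]$ is covered by $C(1+s(T))$ such intervals, which proves (11).

To estimate $s(T)$, let $y=\operatorname{Re}z=b\cos2s$. This function has at least $2s(T)/\pi-1$ zeros in $[0,T]$. Introduce the Prüfer angle by $(2y,\dot y)=r(\sin\vartheta,\cos\vartheta)$ with $r>0$. Then
$$d\vartheta=2\,dt+2\sin^2\vartheta\circ d\beta.$$
The function $y$ is $C^1$ with simple zeros, so $\vartheta$ crosses $\pi\mathbb Z$ upward at each zero. Therefore $s(T)\le C+\frac12|\vartheta(T)-\vartheta(0)|$. The Itô coefficients of $\vartheta$ are bounded, so (11) gives $|J(T)|_p\le C\sqrt p$.

Finally, (8), (10) and Gronwall's lemma give $\|v(s(t))\|_{10}\le Ce^{CJ(t)}$. Since $|\dot z|^2=\dot b^2+4b^{-2}$, formula (9) gives
$$\|u(t)\|_{10}\le C(|z|+|\dot z|)^{10}e^{CJ(t)}.$$
The pair $(z,\dot z)$ solves a linear SDE, so its supremum on $[0,T]$ has all moments. This completes the proof of Theorem 1. ∎

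## 3. The implicit step

Put $\mathsf w=(1+\nu|x|^2)^{1/2}$. Since $d\le3$, elements of $X$ are continuous.

**Lemma 5.** *Let $0<\theta\le1$, and let $q$ be real and continuous with $q\ge-\theta^{-1}\mathsf w^2$. Let $w\in X$ and $f=(-\Delta+q)w$.*

*(a) If $f\bar w\in L^1$, then $\operatorname{Im}\int f\bar w=0$.*

*(b) Let $\mathcal B$ be the ball with centre $x$ and radius $\varrho=\theta^{1/2}/(4\mathsf w(x))$. Then, with an absolute constant $C$,*
$$|w(x)|\le C\varrho^{-d/2}\big(\|w\|_{L^2(\mathcal B)}+\theta\|f\|_{L^2(\mathcal B)}\big).$$

*Proof.* (a) On the torus, integrate by parts. On $\mathbb R^d$, let $\chi_r=\chi(\cdot/r)$, where $\chi$ is a smooth compactly supported cutoff equal to one on the unit ball. Test the equation with $\chi_r^2\bar w$. The real part gives $\|\chi_r\nabla w\|=O(r)$. The imaginary part then gives
$$\Big|\operatorname{Im}\int\chi_r^2f\bar w\Big|\le\frac Cr\|\chi_r\nabla w\|\,\|w\|_{L^2(|x|>r)}\longrightarrow0.$$

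(b) Kato's inequality gives $-\Delta|w|\le G:=\theta^{-1}\mathsf w^2|w|+|f|$. For $d\le3$, the mean value inequality for subsolutions gives
$$|w(x)|\le C\varrho^{-d/2}\big(\|w\|_{L^2(\mathcal B)}+\varrho^2\|G\|_{L^2(\mathcal B)}\big).$$
Since $\mathsf w\le2\mathsf w(x)$ on $\mathcal B$, the claim follows. ∎

**Solvability of (CN).** Let $a=u^n\in X$. For $z\in C(D)$, put
$$H_z=hA+\delta_n+\tfrac h2\big(|a|^2+|2z-a|^2\big).$$
Lemma 5 applies to $h^{-1}H_z$ with some $\theta$ independent of $z$. The adjoint of $H_z|_{C_c^\infty}$ has domain $\{w\in X:H_zw\in L^2\}$. By (a) it is symmetric, hence self-adjoint.

Define $\Phi(z)=2i(2i-H_z)^{-1}a$. Then $\|\Phi(z)\|\le\|a\|$ and $\|H_z\Phi(z)\|\le4\|a\|$. By (b), $\Phi$ takes values in a closed convex set
$$\mathcal K=\{z\in C(D):|z|\le C\mathsf w^{d/2}\},$$
where $C(D)$ carries the topology of locally uniform convergence.

By interior elliptic regularity, $\Phi(\mathcal K)$ is bounded in $H^2_{\rm loc}$, hence relatively compact in $C(D)$. If $z_k\to z$ in $\mathcal K$, every limit point of $\Phi(z_k)$ is an $L^2$ solution of $(2i-H_z)w=2ia$, and so equals $\Phi(z)$. Thus $\Phi$ is continuous on $\mathcal K$.

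The Schauder–Tychonoff theorem gives a fixed point $w$, and $u^{n+1}=2w-a$ solves (CN). For any solution, part (a) with $w=u^{n+1/2}$ gives $\|u^{n+1}\|=\|u^n\|$. For (SP), clearly $\|u^{n+1}\|\le\|u^n\|$.

## 4. A corrected solution with defect of order $h^2$

Let $\tau=T$ if $d\le2$. If $d=3$, let $\tau=\tau_m$ for a fixed $m$, on which the moment bounds below may depend. In both cases $\sup_{t\le\tau}\|u\|_{10}$ and $e^{J(\tau)}$ have all moments.

Put $\Omega_0=\{\tau=T\}$ and $a_n=u(t_n\wedge\tau)$. We write $f=\mathcal O_k(h^\gamma)$ if
$$\big|\mathbf 1_{\Omega_0}\|f\|_k\big|_p\le C_ph^\gamma\qquad\text{for all }p<\infty,$$
uniformly in $n$ and $h\le1$.

For a noise increment $Z$, let $|Z|_*=\|Z\|_{H^{12}}$ in case (I), and $|Z|_*=|c|$ if $Z=c|x|^2$ in case (II). We combine Hölder's inequality with the following facts.

* For $2\le k\le10$, the operators $Z$ and $B[Z]$ map $\mathcal H^k$ to $\mathcal H^{k-2}$ with norm at most $C|Z|_*$. So does $|\nabla Z|^2$, with norm at most $C|Z|_*^2$.
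* For $0\le k\le10$, multiplication by $e^{iZ}$ has norm at most $C(1+|Z|_*)^k$ on $\mathcal H^k$.
* $\mathcal H^k$ is an algebra for $k\ge2$.

The one-step defects of (CN) and (SP) are, respectively,
$$
\begin{aligned}
\mathcal D_n(a,b)&=b-a+i\Big(hA+\delta_n+\tfrac h2(|a|^2+|b|^2)\Big)\frac{a+b}2,\\
\mathcal D_n(a,b)&=b-\Pi e^{-ihA}\big(e^{-i(\delta_n+h|a|^2)}a\big).
\end{aligned}
$$

**Proposition 6.** *For each scheme there are $r^n=\mathcal O_4(h)$, with $r^0=0$, such that $U^n=a_n+r^n$ satisfies*
$$d^n:=\mathcal D_n(U^n,U^{n+1})=\mathcal O_0(h^2).$$

*Proof.* Write $a=a_n$, $b=a_{n+1}$ and $\delta=\delta_n$. Put
$$Z(t)=W(t)-W(t_n),\qquad\zeta=\int_{t_n}^{t_{n+1}}Z\,dt,\qquad F(a)=-i(A+|a|^2)a.$$

*Expansion of the exact solution.* On $\Omega_0$, the process $v=e^{iZ}u$ satisfies
$$\partial_tv=F(v)+B[Z]v-i|\nabla Z|^2v$$
on $[t_n,t_{n+1}]$. Hence $v=\mathcal O_{10}(1)$ and $v-a=\mathcal O_8(h)$, even with the supremum over the step inside the moment norm. Integrating the equation gives
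$$b=e^{-i\delta}\big(a+hF(a)+B[\zeta]a\big)+\mathcal O_6(h^2). \tag{12}$$
Moreover $|b|^2=|v(t_{n+1})|^2=|a|^2+\mathcal O_2(h)$.

*The defect of (CN).* Expanding the exponential in (12),
$$b=a-i\delta a+\big(hF(a)-\tfrac12\delta^2a\big)+\big(B[\zeta]a-ih\delta F(a)+\tfrac i6\delta^3a\big)+\mathcal O_2(h^2).$$
It follows that
$$
\begin{aligned}
i\delta\,\frac{a+b}2&=i\delta a+\tfrac12\delta^2a+\tfrac i2h\delta F(a)-\tfrac i4\delta^3a+\mathcal O_0(h^2),\\
ih\Big(A+\frac{|a|^2+|b|^2}2\Big)\frac{a+b}2&=-hF(a)+\tfrac h2(A+|a|^2)(\delta a)+\mathcal O_0(h^2).
\end{aligned}
$$
The terms of order $h^{1/2}$ and $h$ cancel in $\mathcal D_n$. Using $[A,\delta]=-B[\delta]$, we get
$$\mathcal D_n(a,b)=m_n+\mathcal O_0(h^2), \tag{13}$$
with
$$m_n=B\big[\zeta-\tfrac h2\delta\big]a-\tfrac i{12}\delta^3a.$$

*The defect of (SP).* The spectral theorem gives $\|(\Pi e^{-ihA}-1+ihA)f\|\le Ch^2\|f\|_4$. Also
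$$-iAe^{-i\delta}=e^{-i\delta}\big(-iA+B[\delta]-i|\nabla\delta|^2\big).$$
So one step of (SP) from $a$ equals $e^{-i\delta}(a+hF(a)+hB[\delta]a)+\mathcal O_0(h^2)$. Comparing with (12), we obtain (13) with
$$m_n=B[\zeta-h\delta]a.$$

*The corrector.* In both cases $m_n=\mathcal O_4(h^{3/2})$, and this holds without the indicator of $\Omega_0$. Furthermore $m_n$ is odd in the path $Z$, which is symmetric and independent of $\mathcal F_{t_n}$. Thus $e^{iW(t_n)}m_n$ is a sequence of martingale differences in $\mathcal H^4$. Define
$$r^n=-e^{-iW(t_n)}\sum_{k<n}e^{iW(t_k)}m_k.$$
Burkholder's inequality gives $r^n=\mathcal O_4(h)$. By construction,
$$r^{n+1}=e^{-i\delta}(r^n-m_n)=r^n-i\delta r^n-m_n+\mathcal O_0(h^2),$$
and $r^{n+1}-r^n=\mathcal O_2(h^{3/2})$.

Now replace $(a,b)$ by $(a+r^n,b+r^{n+1})$. For (CN) the defect changes by
$$r^{n+1}-r^n+\tfrac i2\delta(r^n+r^{n+1})+\mathcal O_0(h^2).$$
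For (SP) it changes by $r^{n+1}-e^{-i\delta}r^n+\mathcal O_0(h^2)$. Both expressions equal $-m_n+\mathcal O_0(h^2)$, which cancels the leading term of (13). ∎

## 5. Pathwise stability and proof of Theorem 2

Work on $\Omega_0$, and let $(u^n)$ be any solution of the scheme. Put
$$e^n=u^n-U^n,\qquad E_n=\|e^n\|+\|e^{n+1}\|,$$
$$L_n=\|U^n\|_\infty+\|U^{n+1}\|_\infty,\qquad\Gamma=1+\max_n\|U^n\|_4.$$
Note that $\|\mathsf w^2U^n\|_\infty\le C\Gamma$.

**Lemma 7.** *Suppose that $h\le1$, that $\Gamma\le h^{-1/20}$, and that $|\delta_n|\le\mathsf w^2$ pointwise. Then, with an absolute constant $C_1$,*
$$\|e^{n+1}\|-\|e^n\|\le C_1h\big(1+L_n^2+\Gamma h^{-3/4}E_n\big)E_n+\|d^n\|. \tag{14}$$

*Proof for (CN).* Let $\rho=\frac12(|u^n|^2+|u^{n+1}|^2)$ and $\sigma=\frac12(|U^n|^2+|U^{n+1}|^2)$. Apply Lemma 5(b) to $w=u^{n+1/2}$, with
$$\theta=h,\qquad q=\nu|x|^2+\delta_n/h+\rho,\qquad f=i(u^{n+1}-u^n)/h.$$
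This gives
$$|u^{n+1/2}(x)|\le C\varrho^{-d/2}\big(\|u^n\|_{L^2(\mathcal B)}+\|u^{n+1}\|_{L^2(\mathcal B)}\big)\le C\big(L_n+h^{-3/4}\mathsf w(x)^2E_n\big).$$
The decay of $U^{n+1/2}$ absorbs the growing weight:
$$\|U^{n+1/2}e^{n+1/2}\|_\infty\le C\big(L_n^2+\Gamma h^{-3/4}E_n\big).$$
With $\epsilon=|e^n|+|e^{n+1}|$ we have $|\rho-\sigma|\le L_n\epsilon+\epsilon^2$. Therefore
$$\int|\rho-\sigma|\,|U^{n+1/2}|\,|e^{n+1/2}|\le C\big(L_n^2+\Gamma h^{-3/4}E_n\big)E_n^2. \tag{15}$$

The error equation is
$$e^{n+1}-e^n+ih(-\Delta+q)e^{n+1/2}+ih(\rho-\sigma)U^{n+1/2}+d^n=0.$$
Multiply it by the conjugate of $e^{n+1/2}$. All products other than the one containing $-\Delta+q$ are integrable, so that one is too. Integrate and take real parts. By Lemma 5(a) that term drops out, and (15) gives
$$\tfrac12\big(\|e^{n+1}\|^2-\|e^n\|^2\big)\le Ch\big(L_n^2+\Gamma h^{-3/4}E_n\big)E_n^2+\tfrac12\|d^n\|E_n.$$
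Dividing by $E_n/2$ proves (14). The case $E_n=0$ is trivial.

*Proof for (SP).* The operators $\Pi e^{-ihA}$ and $e^{-i\delta_n}$ are contractions on $L^2$. Hence
$$\|e^{n+1}\|\le\|e^n\|+hL_n\big(L_n+\|u^n\|_\infty\big)\|e^n\|+\|d^n\|.$$
For $n=0$ we have $e^0=0$. For $n\ge1$,
$$u^n=\Pi u^n=U^n-(1-\Pi)U^n+\Pi e^n.$$
The heat kernel bound gives $\|\Pi f\|_\infty\le Ch^{-d/4}\|f\|$. Also $\|(1-\Pi)f\|_\infty\le C\|(1-\Pi)f\|_2\le Ch\|f\|_4$. So
$$\|u^n\|_\infty\le L_n+Ch\Gamma+Ch^{-3/4}\|e^n\|.$$
Since $L_n\le C\Gamma$ and $h\Gamma^2\le1$, (14) follows. ∎

**End of the proof of Theorem 2.** Put
$$Y=\tfrac32\exp\big(3C_1(4T+8J(T))\big)\sum_{n<N}\|d^n\|.$$
Since $e^{J(\tau)}$ has all moments, Proposition 6 gives
$$|\mathbf 1_{\Omega_0}Y|_p\le C_ph. \tag{16}$$
Let $\Omega_h\subset\Omega_0$ be the event on which:

1. $|\delta_n|\le\mathsf w^2$ for all $n$, and $\Gamma\le h^{-1/20}$;
2. $\|U^n-u(t)\|_\infty+\|U^{n+1}-u(t)\|_\infty\le1$ for all $n$ and all $t\in[t_n,t_{n+1}]$;
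3. $Y\le h^{9/10}$.

By the proof of Proposition 6, the differences in condition 2 are $\mathcal O_2(h^{1/2})$, with the supremum over the step included. Markov's inequality and a union bound over $n$ give
$$\mathbb P(\Omega_0\setminus\Omega_h)\le C_kh^k\qquad\text{for every }k. \tag{17}$$

We show that $\max_n\|e^n\|\le Y$ on $\Omega_h$, once $h$ is below an absolute constant. Condition 2 gives $\sum_nhL_n^2\le8J(T)+2T$. So it suffices to prove by induction that
$$\|e^n\|\le\tfrac32\exp\Big(3C_1\sum_{k<n}h(2+L_k^2)\Big)\sum_{k<n}\|d^k\|. \tag{18}$$

This is true for $n=0$. Write the right side of (14) as $\alpha_nE_n+\|d^n\|$. Since $\|u^n\|\le\|u_0\|\le\Gamma$, we have $E_n\le4\Gamma$. Hence $\alpha_n\le Ch^{1/4}\Gamma^2\le\frac13$ for small $h$, and (14) gives
$$\|e^{n+1}\|\le(1+3\alpha_n)\|e^n\|+\tfrac32\|d^n\|. \tag{19}$$

Assume (18) at step $n$. Then (19) gives $\|e^{n+1}\|\le3Y$, so $E_n\le4h^{9/10}$. Consequently $\Gamma h^{-3/4}E_n\le4h^{1/10}\le1$, and $\alpha_n\le C_1h(2+L_n^2)$. Inserting this in (19) proves (18) at step $n+1$.

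Define $Y_h=Y+\max_n\|r^n\|$ on $\Omega_h$, and $Y_h=2\|u_0\|$ on $\Omega_0\setminus\Omega_h$. If $h$ is not small, take $Y_h=2\|u_0\|$ throughout. Then $Y_h$ bounds the error of every solution. Doob's inequality for the martingale defining $r^n$ gives $|\max_n\|r^n\||_p\le C_ph$. Together with (16) and (17), this yields
$$|\mathbf 1_{\Omega_0}Y_h|_p\le C_ph.$$

If $d\le2$, then $\Omega_0=\Omega$, which proves (a).

If $d=3$, the events $\{\tau_m=T\}$ increase to $\{\tau^*>T\}$, and the definitions of $Y_h$ on these events agree with each other. Set $Y_h=0$ on $\{\tau^*\le T\}$. Choosing $m$ large and applying Markov's inequality proves (b). ∎

## 6. Proof of Theorem 3

As in the lower bounds of Clark and Cameron [5], the obstruction comes from the Brownian bridges between grid points.

Let $\varphi=B[V_j]u_0\ne0$. In case (II), $\varphi=4x\cdot\nabla u_0+2du_0$. This cannot vanish, because no nonzero $L^2$ function is homogeneous of degree $-d/2$.

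For an integer $l$, let $t=T/l$, and put
$$f=\operatorname{Re}\langle u(t),\varphi\rangle,\qquad\xi=\int_0^t(t/2-s)\,d\beta_j(s).$$
Formula (12), for a single step of length $t$, gives
$$u(t)=e^{-iW(t)}\big(u_0+tF(u_0)\big)+B[\zeta]u_0+\mathcal O_0(t^2).$$
The variable $\xi$ is centred and independent of $W(t)$, and $\mathbb E[\xi\zeta]=\frac{t^3}{12}V_j$. Hence
$$\mathbb E[f\xi]=\tfrac{t^3}{12}\|\varphi\|^2+O(t^{7/2}).$$
Fix $l$ so large that this is nonzero. Define $\psi\in L^2(0,t)$ by
$$\int_0^t\psi g\,ds=\mathbb E\Big[f\int_0^tg\,d\beta_j\Big]\qquad\text{for all real }g\in L^2(0,t).$$
Then $\psi$ is not constant.

For $N=lk$, let $\psi_k$ be the cellwise average of $\psi$ on the $k$ grid cells in $[0,t]$. The integral $\int_0^t(\psi-\psi_k)\,d\beta_j$ is centred and independent of all the grid values of the noise. Pairing it with $f-\operatorname{Re}\langle\hat u^k,\varphi\rangle$ and using Cauchy–Schwarz gives
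$$\|\psi-\psi_k\|_{L^2(0,t)}\le\|\varphi\|\,\big|\,\|u(t)-\hat u^k\|\,\big|_2.$$

Suppose the theorem fails. Then $\|\psi-\psi_k\|_{L^2}=o(1/k)$, and so $\|\psi_k-\psi_{k+1}\|_{L^2}=o(1/k)$. We finish with the classical saturation argument for step functions.

Fix $0<\eta<\frac12$. Every node of the $k$-cell grid in $[\eta t,(1-\eta)t]$ lies at distance at least $\eta t/(k+1)$ from the nodes of the $(k+1)$-cell grid. So the squared jumps of $\psi_k$ at these nodes sum to at most
$$C_\eta k\,\|\psi_k-\psi_{k+1}\|_{L^2}^2=o(1/k).$$
By Cauchy–Schwarz, the total variation of $\psi_k$ on $[\eta t,(1-\eta)t]$ tends to zero. Since $\eta$ is arbitrary, $\psi$ is constant, a contradiction. ∎

## 7. Proof of Theorem 4

In the proofs of Theorem 1 in case (I) and of Theorem 2(a) for (SP), the sign of the nonlinearity entered only in Steps 1 and 2 of Section 2.1.

Step 1 remains valid, because the sharp Gagliardo–Nirenberg inequality gives
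$$\|\nabla u\|^2-\tfrac12\|u\|_{L^4}^4\ge\big(1-\|u_0\|^2/\|\varphi_0\|^2\big)\|\nabla u\|^2.$$
Step 2 served only to prove (4). To replace it, we use two results on the deterministic focusing cubic equation on $\mathbb R^2$.

* **Space-time bound** (Dodson [13]). For each $\mu<\|\varphi_0\|$, all solutions with $L^2$ norm at most $\mu$ are global, and their $L^4_{t,x}$ norms are bounded by a constant $\Lambda(\mu)$.
* **Stability** [20]. Suppose that $v$ solves the equation on an interval up to an error of size $\epsilon$ in $L^1_tL^2_x$, and that its $L^\infty_tL^2_x$ and $L^4_{t,x}$ norms are at most $\Lambda'$. If $\epsilon\le\epsilon_0(\Lambda')$, then $v$ is within $C(\Lambda')\epsilon$ in $L^4_{t,x}$ of the solution with the same initial value.

A continuity argument combines them as follows. If $\|v(t)\|=\|u_0\|$ for all $t$ and the error is below a fixed constant, then $\|v\|_{L^4_{t,x}}\le\Lambda(\|u_0\|)+1$.

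Let $\Theta=\mathcal E+\|W\|^2_{C^{2/5}([0,T];H^{12})}$. By (2) and Fernique's theorem, $|\Theta|_p\le Cp$.

On an interval $[s,s+\ell]\subset[0,\tau]$ with $\ell\le1$, put $Z=W-W(s)$ and $v=e^{iZ}u$. Then $v$ solves the deterministic equation with error $B[Z]v-i|\nabla Z|^2v$. At each time this error has $L^2$ norm at most $C|Z|_*(\mathcal E^{1/2}+|Z|_*)$. Its $L^1_tL^2_x$ norm is therefore at most $C\ell^{7/5}\Theta$.

Argue pathwise with $\ell=c\,\Theta^{-5/7}$ and $c$ small. Since $|v|=|u|$, summing over the intervals gives
$$\int_0^\tau\|u\|_{L^4}^4dt\le C\Theta^{5/7}.$$
We also have $\|e^{-A/K_0^2}u\|_\infty^2\le CK_0\|u\|_{L^4}^2$. So (4) is replaced by
$$|||e^{-A/K_0^2}u|||^2\le CK_0\,p^{5/14}.$$
For $K_0=p^{5/8}$ the right side is $Cp^{55/56}$. The high-frequency estimates are unchanged, so $|J(\tau)|_p\le Cp^{55/56}$. The remaining arguments use only that this exponent is less than one. ∎
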